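\documentclass[aps,prl,twocolumn,floats]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\kk}{{\bf k}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Stretched-exponential suppression of defects in a two-parameter
passage through a quantum critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how few defects remain when a lattice fermion system in
$d$ dimensions is driven through a quantum critical point by two
controls. The known two-rate scaling law amounts to a defect density
$n\sim\A^{-d/2}$, where $\A$ is the time integral of the squared
coupling that sets the quasiparticle velocity. We construct drives
with $n=\exp[-(1+o(1))\sqrt{2\pi d\A}]$ and prove that no drive
improves on this functional form. The proof rests on an exact sum rule
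valid for arbitrary protocols. For a control cost that reduces to $\A$
at weak coupling, the sum rule gives the sharp exponent in every
dimension and, for the XY chain, the least defect density in closed
form at every value of the cost. We also find the optimal trade-off
between cost and duration, and discuss the effects of noise and
miscalibration.
\end{abstract}

\maketitle

A macroscopic quantum system cannot follow its ground state through a
critical point in a finite time. The defects left behind limit quantum
annealing and the preparation of ordered and topological states
\cite{reviews}. For a linear ramp of duration $T$, their density obeys
the Kibble-Zurek (KZ) law $n\sim T^{-d\nu/(z\nu+1)}$, where $d$ is the
dimension and $\nu$ and $z$ are the correlation length and dynamical
exponents \cite{kz}. One would like to know how far below this value a
better protocol can go, and at what price.

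Several answers are known. Counterdiabatic driving removes the defects
but requires long-range multispin couplings \cite{cd}, and its
energetic cost has been studied in Refs.\ \cite{cost}. Nonlinear and
optimized schedules of a single parameter reach $n\sim T^{-d/z}$ up to
logarithms \cite{bp,wu,naqo}. For digital annealing of the Ising chain
at depth $p$, the bound $n\ge1/(2p+2)$ \cite{mbeng} was recently proved
to be attained \cite{ring}. Sau and Sengupta \cite{ss,review2} proposed
to vary two parameters: a field $\lambda_1=(\omega_1t)^\alpha$, which
takes the system through the transition, and a coupling
$\lambda_2=(\omega_2t)^\beta$, which sets the quasiparticle velocity.
For integrable models with $z=\nu=1$ they found
$n\sim\omega_1^{(2\beta+1)d/2}\omega_2^{-\beta d}$. Since the crossing
occurs at $t\propto1/\omega_1$, this reads, for all $\alpha$ and
$\beta$,
\begin{equation}
n\sim\A^{-d/2},\qquad \A=\int\lambda_2^2(t)\,dt, \label{old}
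\end{equation}
with the integral taken up to the crossing. The suppression is
therefore paid for with the fluence $\A$ of the second control. The
optimized schedules at fixed coupling have $\A\propto T$ and give
$n\sim\A^{-d}$ up to logarithms, which is again a power law.

In this letter, we solve the two-parameter problem for the
nearest-neighbor models of this class, optimizing over all drives. For
$|\lambda_2|\le1$ the natural cost turns out to be
\begin{equation}
\C=2\int_0^T\Big(1-\sqrt{1-\lambda_2^2}\Big)dt . \label{cost}
\end{equation}
It obeys $\A\le\C\le2\A$ and reduces to $\A$ at weak coupling. We show
that the least defect density for a passage through one critical point,
with cost at most $\C$ and duration at most $T$, satisfies
\begin{equation}
\ln\frac1{n_{\min}}=(1+o(1))\min\Big\{\sqrt{2\pi d\,\C},\
\frac d2\ln(\C T)\Big\} \label{main}
\end{equation}
as $\C\to\infty$ with $T\ge\C$. No protocol exceeds the right side, in
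any dimension. We construct protocols that attain it for all such $\C$
and $T$ when $d=1,2$, and whenever $\ln T\ge\sqrt{2\pi d\,\C}$ or
$\C\ge\ln^3T$ when $d\ge3$. A target density $n$ thus requires a
fluence of order $\ln^2(1/n)$, in place of $n^{-2/d}$ or $n^{-1/d}$.
For $d=1,2$, the KZ duration $n^{-2/d}$ suffices for this up to
logarithms. The residual energy $Q$ also obeys Eq.\ \ref{main}. For a
complete sweep of the XY chain we obtain $n_{\min}$ exactly for every
$\C$ (Eq.\ \ref{exact}). In contrast to Ref.\ \cite{ss}, the optimal
drives cross the transition with a \emph{small} quasiparticle velocity.

We start from the two-band Hamiltonian of Ref.\ \cite{ss},
$H=\sum_\kk\psi_\kk^\dagger H_\kk\psi_\kk$, on the hypercubic lattice:
\begin{gather}
H_\kk(t)=\tau_3(\lambda_1(t)-b_\kk)+\tau_1\lambda_2(t)g_\kk,
\label{ham}\\
b_\kk=\sum_{i=1}^d(1-\cos k_i),\qquad
g_\kk^2=\sum_{i=1}^d\sin^2k_i .\nonumber
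\end{gather}
Here $\tau_{1,3}$ are Pauli matrices and $\hbar=1$. The gap closes at
$\lambda_1=0$, $\kk=0$, where the velocity is $|\lambda_2|$. A protocol
is any pair of bounded measurable real functions $\lambda_{1,2}$ on
$[0,T]$, with $|\lambda_2|\le1$ unless stated otherwise. Each mode
starts with $\tau_3=+1$, the ground state for $\lambda_1<0$ and
$\lambda_2=0$. We work in the thermodynamic limit, so
$n=\int p_\kk\,d^dk/(2\pi)^d$, where $p_\kk$ is the population of the
upper level of the final Hamiltonian. The letters $K$ and $c$ denote
positive constants that depend only on $d$.

Write $1-\cos k_i=\zeta s_i$, with $\zeta=b_\kk$, $s_i\ge0$ and
$\sum_is_i=1$. Then
\begin{equation}
g_\kk^2=2\zeta-\sigma\zeta^2,\qquad \sigma=\sum_is_i^2\le1 .
\label{curve}
\end{equation}
For fixed $\sigma$, let $P(\zeta)$ be the probability that the
two-level system with these values of $b_\kk$ and $g_\kk$ ends with
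$\tau_3$ unchanged. Our main tool is the sum rule
\begin{equation}
\int_0^{2/\sigma}\ln\frac1{P(\zeta)}\,
\frac{d\zeta}{2\zeta-\sigma\zeta^2}\le\pi\,\C , \label{sum}
\end{equation}
which holds for every protocol. We derive it by the method of trace
formulas in inverse scattering \cite{zs,kn}, which underlies
minimum-energy pulse design in magnetic resonance \cite{nmr}. In that
setting the coupling does not depend on the detuning. Here it vanishes
at the band edges, and this produces the singular weight in Eq.\
\ref{sum}.

To prove Eq.\ \ref{sum}, put $x=\sigma\zeta-1$ and
$h=\sigma\lambda_1-1$, and replace $t$ by $t/\sigma$ and $\lambda_2$ by
$\sqrt\sigma\lambda_2$. The Hamiltonian becomes
$(h-x)\tau_3+\lambda_2\sqrt{1-x^2}\,\tau_1$ and the measure becomes
$dx/(1-x^2)$. The cost does not increase, because
$1-\sqrt{1-\sigma y}\le\sigma(1-\sqrt{1-y})$ for $0\le y\le1$. We may
also assume that the controls are smooth, that $|\lambda_2|<1$, and that
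$\lambda_2$ vanishes near $t=0$ and $T$. Indeed, any protocol is a
bounded almost-everywhere limit of such protocols. Along the
approximation $P$ and $\C$ converge, and Fatou's lemma preserves the
inequality.

Both diagonal elements of the propagator have the same modulus. We take
the initial state $(0,1)$ and write the solution as
$(\sqrt{1-x^2}\,\phi,\,a)$, so that
\begin{align}
i\dot\phi&=(h-x)\phi+\lambda_2a,\nonumber\\
i\dot a&=\lambda_2(1-x^2)\phi+(x-h)a . \label{ode}
\end{align}
These equations make sense for all complex $x$. With
$r(t)=\sqrt{1-\lambda_2^2}$, define the entire function
\begin{equation}
F(x)=a(T;x)\exp\Big[i\int_0^T\Big(xr-\frac hr\Big)dt\Big].
\end{equation}
It has three properties.

(i) $F=1+O(1/|x|)$ uniformly for ${\rm Im}\,x\ge0$. This is shown in
the Supplementary Material.

(ii) For real $x$, Eq.\ \ref{ode} conserves
$|a|^2+(1-x^2)|\phi|^2=1$. Hence $|F|^2=P\le1$ on $(-1,1)$, and
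$|F|\ge1$ for $|x|\ge1$.

(iii) At $x=\pm1$ the equation for $a$ decouples and gives
$F(\pm1)=e^{i\theta_\pm}$, where
\begin{equation}
\theta_\pm=\int_0^T\big[\mp(1-r)+h(1-1/r)\big]dt .
\end{equation}
In particular $\theta_--\theta_+=\C$. Moreover, $\theta_\pm$ are the
values of $\arg F$ reached by continuation along the real axis from
$\pm\infty$, with no additional multiple of $2\pi$. To see this, replace
$\lambda_2$ by $\varrho\lambda_2$ with $0\le\varrho\le1$. By (ii), $F$
does not vanish on the two half-lines, and (i) is uniform in $\varrho$.
The multiple of $2\pi$ is therefore continuous in $\varrho$, and it is
zero at $\varrho=0$, where $F\equiv1$.

By (i), $F$ has finitely many zeros $x_j$ in the upper half plane. Let
$\mathcal B=\prod_j(x-x_j)/(x-x_j^*)$ and $L=\ln(F/\mathcal B)$, with
$L\to0$ at infinity. The function $L$ is analytic in the upper half
plane. It is continuous up to the real axis, except for logarithmic
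singularities at any real zeros of $F$, which lie in $(-1,1)$. Cauchy's
theorem gives
\begin{equation}
{\rm P.V.}\int_{-\infty}^\infty\frac{2L(x)}{1-x^2}\,dx
=\pi i\,[L(-1)-L(1)] .
\end{equation}
On the real axis $|\mathcal B|=1$ and $\arg\mathcal B$ is
nondecreasing. Let $\Theta\ge0$ be its total increase over $|x|\ge1$.
By (iii), ${\rm Im}[L(-1)-L(1)]=\C-\Theta$. Taking real parts, we obtain
\begin{equation}
\int_{-1}^1\frac{\ln(1/P)}{1-x^2}\,dx
+\int_{|x|>1}\frac{\ln|F|^2}{x^2-1}\,dx+\pi\Theta=\pi\,\C .
\end{equation}
All three terms on the left are nonnegative, which proves Eq.\
\ref{sum}.

We first apply the sum rule to a complete sweep of the XY chain ($d=1$),
ending at $\lambda_1>2$ and $\lambda_2=0$. Here $p_k=P$, and Eq.\
\ref{sum} becomes $\int_0^\pi\ln(1/p_k)\,dk/\sin k\le\pi\,\C$. For any
$X>0$, the function $p+\sech X\,\ln(1/p)/\sin k$ is minimized over
$0<p\le1$ by
\begin{equation}
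p_k^*=\min\{1,\ \sech X/\sin k\} . \label{pstar}
\end{equation}
Choose $X$ so that $p_k^*$ saturates the sum rule. Integrating the
minimized function over $k$ shows that
$\int p_k\,dk\ge\int p_k^*\,dk$ for every protocol of cost at most $\C$.
The substitution $\sin k=\sech u$ evaluates both integrals:
\begin{align}
n_{\min}&=\frac2\pi\big[X\sech X+2\arctan e^{-X}\big],\nonumber\\
\C&=\frac2\pi\int_0^Xu\tanh u\,du . \label{exact}
\end{align}
For large cost, $n_{\min}\simeq4\sqrt{\C/\pi}\,e^{-\sqrt{\pi\C}}$.

To show that this value is the infimum, we use pulses of the
Demkov-Kunike form \cite{dk},
\begin{equation}
\lambda_1=\zeta_c+B\tanh(t/t_p),\quad
\lambda_2=\Omega\sech(t/t_p) . \label{pulse}
\end{equation}
Such a pulse sweeps the window $|\zeta-\zeta_c|<B$. We set
$\Omega^2=\rho B/t_p$, so that its fluence is $\rho$ times the length of
the window. With $\Delta=\zeta_c-b_\kk$, the exact survival probability
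is \cite{dk}
\begin{equation}
P=\frac{\cosh(2\pi t_p\Delta)
+\cosh\big(2\pi t_p\sqrt{B^2-\Omega^2g_\kk^2}\big)}
{\cosh(2\pi t_p\Delta)+\cosh(2\pi t_pB)} . \label{dkp}
\end{equation}
As $t_p\to\infty$, $P$ tends to $e^{-\pi\rho g_\kk^2}$ inside the window
and to $1$ outside it. Cutting the pulse at $|t|=t_p\ln t_p$ changes the
amplitudes by at most $4\Omega g_\kk\to0$. A train of pulses on adjacent
windows therefore realizes $p_k=\exp[-\pi\rho(b_k)g_k^2]$ in the limit,
for any step function $\rho\ge0$. Its cost tends to
$\int\rho\,d\zeta$, because $\Omega\to0$. Now let $\rho$ approach
$\ln(1/p_k^*)/(\pi g_k^2)$ from below. The cost tends to $\C$ and the
defect density tends to Eq.\ \ref{exact}, as claimed.

This construction explains the gain over Eq.\ \ref{old}. In the
Landau-Zener formula a mode feels only the value of
$\rho=\lambda_2^2/\dot\lambda_1$ at its own crossing. Power-law ramps
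give all soft modes nearly the same $\rho$, and so spend most of the
fluence on modes that are already adiabatic. Equation \ref{pstar} gives
each octave of momentum only a logarithmic share. The idea of
distributing the sweep rate by minimizing a Landau-Zener estimate of $n$
is due to Ref.\ \cite{naqo}, where the coupling is fixed. Lowering the
coupling makes that estimate exact, and the sum rule shows that no
interference between crossings can do better.

Next, we consider a passage through one critical point in any dimension,
ending at $(\lambda_1,\lambda_2)=(1,1)$ in the ordered or topological
phase. The final energies $\pm E_\kk$ obey
$E_\kk^2=1+(1-\sigma)\zeta^2$. Thus $1\le E_\kk\le K$, and $Q$ lies
between two constant multiples of $n$.

We shall need one standard estimate. By a \emph{step} we mean the
interpolation $H_0+f(t/t_s)V$ over a time $t_s$, where $f$ rises from
$0$ to $1$ with $f'(u)\propto\exp[-1/(u-u^2)^2]$. Suppose the levels
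$\pm E$ of a mode obey $E\ge E_0$ throughout the step, and
$\|V\|\le3E_0$. Then the transition amplitude is at most
\begin{equation}
K\exp[-c(E_0t_s)^{2/3}] . \label{step}
\end{equation}
This follows from the adiabatic theorem of Refs.\ \cite{nenciu,gmc}, as
explained in the Supplementary Material.

Take any protocol with small defect density $n$, and put
$\ell=\ln(1/n)$. Append a step from $(1,1)$ to $(1,0)$ of duration
$N=\ell^{8/5}$, which costs at most $2N$. Modes with $\zeta\le1/2$ have
$E\ge1/2$ and $\|V\|\le1$ during this step, so Eq.\ \ref{step} is less
than $n$ for large $\ell$. At the end their upper level has
$\tau_3=+1$. For the extended protocol they therefore obey
$P\le2p_\kk+2n^2$.

In the variables of Eq.\ \ref{curve}, the momentum measure is at least
$c\,\zeta^{d/2-1}d\zeta\,\prod_is_i^{-1/2}d^{d-1}s$. Hence there is a
direction $s$ along which
\begin{equation}
\int_0^{1/2}P(\zeta)\,\zeta^{d/2-1}d\zeta\le Kn . \label{ray}
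\end{equation}
We apply Eq.\ \ref{sum} along this direction, using
$2\zeta-\sigma\zeta^2\le2\zeta$ and the inequality
$\ln(1/P)\ge\ln w-wP$, valid for any $w>0$. This gives
\begin{equation}
2\pi(\C+2N)\ge\int_I(\ln w-wP)\,\frac{d\zeta}\zeta \label{dual}
\end{equation}
for any interval $I\subset(0,1/2]$. Take $w=\zeta^{d/2}/n$ and
$I=[n^{2/d},1/2]$. By Eq.\ \ref{ray}, the right side is at least
$(\ell-\frac d2\ln2)^2/d-K$. Since $N=o(\ell^2)$, we conclude that
\begin{equation}
\ln(1/n)\le(1+o(1))\sqrt{2\pi d\,\C} \label{floor}
\end{equation}
for every protocol, whatever its duration.

The ramps of Ref.\ \cite{ss} can reach $|\lambda_2|>1$, but this
freedom does not change the functional form. For protocols of
unrestricted amplitude we have
\begin{equation}
\ln(1/n)\le(1+o(1))\sqrt{\pi d(d+2)\A} . \label{floor2}
\end{equation}
To prove this we may assume $\A\le\ell^2$. Extend the protocol as above,
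and then set $\lambda_2$ to zero wherever $|\lambda_2|>1/\ell$. The
removed pulse area is at most $\ell(\A+N)\le2\ell^3$. The new survival
probability is therefore at most $2P+K\ell^6\zeta$, and the new cost is
at most $(1+\ell^{-2})(\A+N)$. Apply the sum rule to the new protocol as
in Eq.\ \ref{dual}, with $w=\min\{\zeta^{d/2}/n,\ \ell^{-6}/\zeta\}$ on
the interval where $w\ge1$. The term containing the survival probability
is $O(\ell)$. The integral of $\ln w$ is the area of a triangle, whose
base and height are $2\ell/d$ and $2\ell/(d+2)$ to leading order. Thus
$2\pi\A\ge(1-o(1))\,2\ell^2/[d(d+2)]$, which is Eq.\ \ref{floor2}.

The second bound in Eq.\ \ref{main} is an elementary speed limit. The
amplitude for reversing $\tau_3$ is at most
$g_\kk\int|\lambda_2|dt\le|\kk|\sqrt{\C T}$, while the final ground
state lies within $O(|\kk|)$ of the state $\tau_3=-1$. For $\C T\ge1$,
all modes with $|\kk|\le c/\sqrt{\C T}$ therefore have $p_\kk\ge1/2$, and
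\begin{equation}
n\ge c\,(\C T)^{-d/2} . \label{speed}
\end{equation}

Two protocols, analyzed in the Supplementary Material, attain these
bounds. The first is a train of the pulses in Eq.\ \ref{pulse}, followed
by a ramp of $\lambda_2$ to its final value. For small $\epsilon$, with
$\ell=\ln(1/\epsilon)$ and $m=\max\{2/d,1\}$, it achieves
\begin{equation}
n\le K\epsilon\ell,\quad
\C\le(1+o(1))\frac{\ell^2}{2\pi d},\quad
T\le K\ell^8\epsilon^{-m} . \label{prot1}
\end{equation}
Since $\A\le\C$, this gives $n\le\exp[-(1+o(1))\sqrt{2\pi d\A}]$. The
second protocol crosses the transition at velocity
$\lambda_2\sim\sqrt{\C/T}$, slowing down near it as in Ref.\ \cite{bp},
and then follows the parabola $\lambda_1=\lambda_2^2$. For large $T$ and
$\ln^3T\le\C\le T$ it achieves
\begin{equation}
n\le K\Big(\frac{\ln^3T}{\C T}\Big)^{d/2} . \label{prot2}
\end{equation}
This matches Eq.\ \ref{speed} up to a logarithm. At equal fluence it
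improves on Eq.\ \ref{old} by a factor $T^{-d/2}$, again up to a
logarithm. At $\C\sim T$ it reproduces the known $T^{-d}$ scaling.

Equation \ref{main} now follows. Equations \ref{floor} and \ref{speed}
give one direction. For the other, use Eq.\ \ref{prot2} if
$\C\ge\ln^3T$. Otherwise $\ln(\C T)=(1+o(1))\ln T$, and we use Eq.\
\ref{prot1} with $\ell$ equal to $1-\delta$ times the minimum in Eq.\
\ref{main}, for arbitrarily small $\delta>0$. Asymptotically its cost is
below $\C$. Its duration is below $T$ if $d\le2$, or if
$\ln T\ge\sqrt{2\pi d\,\C}$. The crossover between the cost-limited and
the time-limited regimes lies at $\C^*\simeq(d/8\pi)\ln^2T$ for $d=1,2$.

Finally, we turn to physical realizations. For $d=1$, Eq.\ \ref{ham}
describes the XY chain with $J_{x,y}=(1\pm\lambda_2)/2$ in a transverse
field $1-\lambda_1$, or equivalently the Kitaev chain. The condition
$|\lambda_2|\le1$ says that both exchange couplings are nonnegative, and
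$\C=2\int(\sqrt{J_x}-\sqrt{J_y})^2dt$. At the final point $(1,1)$, $n$ is
the density of Ising kinks. For $d=2$, a fixed rotation of each mode
about $\tau_3$ turns Eq.\ \ref{ham} into the lattice Chern insulator
\cite{qwz} or the $p+ip$ superconductor, with $\lambda_2$ the spin-orbit
or pairing amplitude. For $d=3$, the four-band Wilson-Dirac insulator
splits into two copies of Eq.\ \ref{ham}. In each case the optimal path
passes close to the multicritical point $\lambda_1=\lambda_2=0$. Linear
ramps through multicritical points are known to produce more defects
than KZ scaling predicts \cite{multi}, so the schedule along the path is
essential.

A small fluence also protects the drive against noise, which otherwise
spoils slow ramps \cite{anti}. Let $\lambda_2\to\lambda_2(1+\xi)$, with
Gaussian white noise $\langle\xi(t)\xi(t')\rangle=\gamma\delta(t-t')$.
The averaged dynamics applies $\tau_1$ at random times with rate
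$\gamma\lambda_2^2g_\kk^2$. This raises $p_\kk$ by at most
$\gamma g_\kk^2\A$, and $n$ by at most $\gamma d\A/2$. Equation
\ref{prot1} with $\epsilon=\gamma$ then gives
\begin{equation}
n\le(1+o(1))\,\frac\gamma{4\pi}\ln^2\frac1\gamma
\end{equation}
in every dimension. The same estimate applied to Eq.\ \ref{old} gives
only $\gamma^{d/(d+2)}$.

The gain does require knowledge of the critical field. Suppose that in
the complete XY sweep $\lambda_1$ carries a static offset $\chi$,
uniformly distributed over a range $W$. For each mode, the
Zakharov-Shabat trace formula \cite{zs} gives
$\int\ln(1/p_k)\,d\chi\le\pi g_k^2\A$. By Jensen's inequality the mean
of $p_k$ is at least $\exp(-\pi g_k^2\A/W)$, so the mean of $n$ is at
least $c\min\{1,\sqrt{W/\A}\}$. The power law of Ref.\ \cite{ss} thus
cannot be beaten at fixed $W>0$, and reaching a density $n$ requires
$W\lesssim n^2\A$.

In conclusion, an exact sum rule fixes the least defect density of a
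two-parameter drive in the nearest-neighbor models of Eq.\ \ref{ham}.
This density is a stretched exponential of the control cost until the
speed limit $(\C T)^{-d/2}$ takes over. Three questions remain open. For
$d\ge3$ we have not shown that Eq.\ \ref{main} is attained when
$\ln^2T/(2\pi d)<\C<\ln^3T$. For unrestricted amplitudes, the constant
in Eq.\ \ref{floor2} exceeds the one we attain by a factor
$\sqrt{(d+2)/2}$. Lastly, the sum rule relies on free fermions, and we
make no claim about the interacting systems for which Ref.\ \cite{ss}
gives scaling arguments.

\section{Supplementary Material: Asymptotics of the survival amplitude
and estimates for the two protocols}

We first prove property (i). By Eq.\ \ref{ode}, the vector
$y=(x\phi,a)$ obeys
\begin{equation}
i\dot y=[xM+h\tau_3+O(1/x)]\,y,\quad
M=\begin{pmatrix}-1&\lambda_2\\-\lambda_2&1\end{pmatrix}.
\end{equation}
Let $\tanh2\eta=\lambda_2$ and $S=e^{\eta\tau_1}$. Then
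$S^{-1}MS=-r\tau_3$, and the diagonal part of $S^{-1}\tau_3S$ is
$\tau_3/r$. The generator for $S^{-1}y$ is thus
$(h/r-xr)\tau_3+R+O(1/x)$, where $R$ is smooth, off-diagonal,
independent of $x$, and zero near $t=0$ and $T$. The substitution
\begin{equation}
y=S\Big(1+\frac{\tau_3R}{2rx}\Big)\,
e^{-i\int_0^t(xr-h/r)dt'}\,\tilde y
\end{equation}
cancels $R$ and leaves
\begin{equation}
i\dot{\tilde y}=[(h/r-xr)(1+\tau_3)+O(1/x)]\,\tilde y ,
\end{equation}
with $\tilde y(0)=(0,1)$. For ${\rm Im}\,x\ge0$ the first term generates
a contraction that fixes $(0,1)$. Gronwall's inequality gives
$\tilde y(T)=(0,1)+O(1/|x|)$, and the second component of $\tilde y(T)$
is $F$. The constants depend only on $T$, on $\min r$, and on bounds for
the controls and their first two derivatives. They are therefore uniform
under $\lambda_2\to\varrho\lambda_2$.

Equation \ref{step} is a case of Theorem 1 of Ref.\ \cite{gmc}. That
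theorem concerns a finite-dimensional Hamiltonian $G(u)$, $0\le u\le1$,
with zero ground-state energy and gap at least $\Delta_0$. It assumes
that all derivatives of $G$ vanish at both ends and that
$\|G^{(j)}\|\le K_0c_0^j(j!)^{1+\alpha}/(j+1)^2$ for $j\ge1$. It states
that evolution over a time $t_s$ reaches the final ground state, up to a
phase, with error at most
\begin{equation}
K'\frac{K_0}{\Delta_0}
\exp\Big[-c'\big(t_s\Delta_0^3/K_0^2\big)^{1/(1+\alpha)}\Big],
\end{equation}
where $K'$ and $c'$ depend only on $c_0$ and $\alpha$. We take
$G=H_\kk+E$. Our function $f$ obeys such derivative bounds with
$\alpha=1/2$ \cite{gmc}. Since $\|V\|\le3E_0$, the energy $E$ is analytic
in $f$ on a disc of fixed radius about each point of $[0,1]$, and varies
there by $O(E_0)$. The hypotheses therefore hold with a fixed $c_0$,
with $\Delta_0=2E_0$, and with $K_0$ a fixed multiple of $E_0$.

We now establish Eq.\ \ref{prot1}. From Eq.\ \ref{dkp} and
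$\sqrt{B^2-\Omega^2g_\kk^2}\le B-\Omega^2g_\kk^2/(2B)$, treating the case
$\Omega g_\kk>B$ by $|\cos|\le1$, we get
\begin{align}
P&\le2e^{-\pi\rho g_\kk^2}+4e^{-2\pi t_p(B-|\Delta|)},
&&|\Delta|\le B,\nonumber\\
1-P&\le4e^{-2\pi t_p(|\Delta|-B)},&&|\Delta|\ge B. \label{dkb}
\end{align}
Divide $[\epsilon^{2/d},1]$ into $J=\lceil\ell^2\rceil$ windows whose
endpoints $\zeta_0<\dots<\zeta_J$ form a geometric sequence, of ratio
$1+O(1/\ell)$. On the window that starts at $\zeta_j$, apply the pulse
of Eq.\ \ref{pulse} with
\begin{equation}
\rho_j=\frac{\ln(\zeta_j^{d/2}/\epsilon)}{\pi(2\zeta_j-\zeta_j^2)},
\qquad t_p=\ell^4\epsilon^{-m},
\end{equation}
cut at $|t|=\ell^2t_p$. Each pulse has $\Omega^2=O(1/t_p)$, so the cost
of the train equals its fluence to leading order. It is at most
\begin{equation}
\frac{1+o(1)}\pi\int_{\epsilon^{2/d}}^1
\frac{\ln(\zeta^{d/2}/\epsilon)}{2\zeta-\zeta^2}\,d\zeta
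=(1+o(1))\frac{\ell^2}{2\pi d} .
\end{equation}
The train lasts $O(\ell^8\epsilon^{-m})$.

The density of modes is at most $K\zeta^{d/2-1}$ for $\zeta\le3/2$. The
modes with $\zeta<\zeta_0$, together with those within
$\ell^2/t_p=\epsilon^m/\ell^2$ of an endpoint, therefore have measure
$O(\epsilon)$. We count all of them as defects. For any other mode, Eq.\
\ref{dkb} shows that a pulse whose window does not contain it reverses
$\tau_3$ with amplitude at most $2e^{-\pi\ell^2}$. Cutting a pulse
changes amplitudes by at most $4g_\kk\Omega t_pe^{-\ell^2}$. These errors
add at most linearly over the $J$ pulses, and their sum is smaller than
any power of $\epsilon$.

Up to such errors, modes with $\zeta>1$ keep $\tau_3=+1$. A mode in the
window starting at $\zeta_j$ has $g_\kk^2\ge2\zeta_j-\zeta_j^2$, so it
survives with probability at most $2\epsilon/\zeta_j^{d/2}$. Integrating
over the modes, we find that the train prepares the ground state at
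$(\lambda_1,\lambda_2)=(1,0)$ with defect density $O(\epsilon\ell)$.

We then raise $\lambda_2$ suddenly to the power of $1/2$ that lies in
$(\epsilon/2,\epsilon]$. This rotates the eigenbasis by at most
$K\min\{1,\epsilon/|1-\zeta|\}$, whose square integrates to
$O(\epsilon)$. After that we double $\lambda_2$ repeatedly until it
reaches $1$. The step from $u$ to $2u$ lasts $N/u$, with $N=\ell^{8/5}$.
During it $E\ge u\max\{1,g_\kk\}$ and $\|V\|=ug_\kk$, so Eq.\ \ref{step}
makes the total error of the $O(\ell)$ steps smaller than any power of
$\epsilon$. The steps cost at most $8N\sum u\le8N=o(\ell^2)$ and last
$O(N/\epsilon)$. This proves Eq.\ \ref{prot1}.

It remains to establish Eq.\ \ref{prot2}. Let $N=K_1\ln^{3/2}T$, with
$K_1$ large enough that $e^{-cN^{2/3}}\le T^{-d}$ for the constant $c$ of
Eq.\ \ref{step}. Choose $v$, a power of $1/2$, with
$\C/16T<v^2\le\C/4T$. Choose $\mu$, equal to $v^2$ times a power of
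$1/2$, with $9N/T\le\mu<18N/T$. This is possible for large $T$ because
$\C\gg N$. Equation \ref{curve} gives $g_\kk^2\ge2\zeta-\zeta^2$, and so
for $0\le\lambda_1\le\lambda_2^2\le1$,
\begin{equation}
E^2\ge(\lambda_1-\zeta)^2+\lambda_1(2\zeta-\zeta^2)\ge\lambda_1^2 .
\label{gap}
\end{equation}
The protocol starts at $(\lambda_1,\lambda_2)=(-v^2,0)$ and has five
stages.

(a) Raise $\lambda_2$ to $v$ in one step of duration $N/v^2$. Here
$E\ge v^2+\zeta\ge vg_\kk=\|V\|$.

(b) Halve $|\lambda_1|$ repeatedly until $\lambda_1=-\mu$. The step from
$-2u$ to $-u$ lasts $N/u$ and has $E\ge u=\|V\|$.

(c) Move $\lambda_1$ from $-\mu$ to $\mu$ in one step of duration
$N/\mu$, so that $\|V\|=2\mu$. Modes with $\zeta\ge2\mu$ have $E\ge\mu$.
Modes with $\mu^2/v^2\le\zeta<2\mu$ have $E\ge v\sqrt\zeta\ge\mu$ as
well. The remaining modes have measure at most $K(\mu/v)^d$, and we count
them as defects.

(d) Double $\lambda_1$ repeatedly until $\lambda_1=v^2$. The step from
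$u$ to $2u$ lasts $N/u$ and has $E\ge u=\|V\|$ by Eq.\ \ref{gap}.

(e) For $u=v,2v,\dots,1/2$, take the two steps
$(u^2,u)\to(u^2,2u)\to(4u^2,2u)$, each of duration $N/u^2$. By Eq.\
\ref{gap}, the first has $E\ge\max\{u^2,ug_\kk\}$ with $\|V\|=ug_\kk$.
The second has $E\ge u^2$ with $\|V\|=3u^2$.

The total duration is at most $9N/\mu\le T$. Stages (a) to (d) cost at
most $2v^2T\le\C/2$. Stage (e) costs at most
$16N\log_2(1/v)=O(\ln^{5/2}T)$, which is below $\C/2$ for large $T$.
Apart from the modes discarded in (c), every mode has $E_0t_s\ge N$ in
each of the $O(\ln T)$ steps. Hence
$n\le K(\mu/v)^d+KT^{-2d}\ln^2T$. Since $\mu/v\le KN/\sqrt{\C T}$, this
is Eq.\ \ref{prot2}.

\end{document}
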